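# ON OPTIMAL FALSE DISCOVERY CONTROL FOR DEPENDENT HYPOTHESES

Claude

*Autonomous unpublished manuscript*

Procedures known to make optimal use of spatial dependence among hypotheses require a correct model, and when the model is estimated they control the false discovery rate only in the limit. This paper constructs one procedure that controls the rate for every sample size and every configuration of hypotheses. It asymptotically matches the Bayes oracle for every stationary ergodic field, under an identifiability condition that is shown to be necessary. Without that condition, and also when the $p$-values have finite-range dependence, the minimax power is determined and attained.

**1. Introduction.** Many applications of the false discovery rate of Benjamini and Hochberg (BH) [3] concern hypotheses arranged along a genome or over an image. Suppose that there is one hypothesis at each of the $n$ sites of a cube $C\subset\mathbb Z^d$. Let $X_s$ be the $p$-value at site $s$, and put $H_s=0$ if the null hypothesis there is true and $H_s=1$ if not. If a procedure makes $R$ rejections, of which $V$ are false and $S=R-V$ are true, then

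$$\mathrm{FDR}=\mathbb E\,\frac{V}{R\vee1}. \tag{1}$$

We measure power by $\mathbb ES/n$.

Wu [20] introduced the conditional independence model. In it $(H_s)$ is a stationary random field, and given this field the $X_s$ are independent, uniform if $H_s=0$ and with density $g$ if $H_s=1$. He analyzed the BH procedure by separating the null part of the empirical distribution, whose mean is linear, from the nonnull part. He did not study optimality.

Later work has followed two lines. The first assumes a model for the field. Sun and Cai [18] showed that thresholding the posterior null probability is optimal for the marginal rate $\mathbb EV/\mathbb ER$, and they matched this oracle asymptotically in parametric hidden Markov chains. Abraham, Castillo and Gassiat [1] allowed nonparametric emission laws. Hidden Ising models are treated in [16] and slowly varying proportions in [4]. For the criterion (1), the optimal rule with a known model was studied by Heller and Rosset [9], and its limiting performance for independent hypotheses was found by Nie and Wu [15].

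The second line seeks nonasymptotic guarantees without a model for the field. It hides part of the data from the step that learns the structure, by masking [12], censoring [13], splitting into folds [10] or mixing in null observations [21]. To our knowledge, none of these methods is known to reach the oracle power for dependent hypotheses, even for a two-state Markov chain.

Can a single procedure be valid in finite samples for every configuration and also be asymptotically optimal for every stationary ergodic field? We show that it can, and we find exactly when the oracle is within reach. Our starting point is a feature of Wu's model: a null $p$-value stays uniform when its neighbors are given. His decomposition therefore applies separately within each pattern of neighboring $p$-values. The difficulty is that every $p$-value is both tested and used to judge others. We resolve it by perturbing the table of pattern counts.

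Counting patterns comes from universal denoising [19]. The perturbation is the Laplace mechanism [7], used for statistical validity as in [6]. The null counts are estimated in the manner of Storey [18, 17], and the identifiability condition extends the purity condition of Genovese and Wasserman [8]. We also allow finite-range dependence among the $p$-values given the field, a setting in which valid procedures were given in [14]. Unrestricted dependence, under which BH can fail even for Gaussian tests [5, 11], is not covered.

Section 2 describes the procedure and states the results. Section 3 gives examples, and Section 4 contains the proofs.

**2. Main results.** Let $C=\{1,\dots,n_1\}\times\cdots\times\{1,\dots,n_d\}$ and $n=n_1\cdots n_d$. Limits are taken as $n_*=\min_i n_i\to\infty$. We write $|t|$ for the maximum norm of a site and $|A|$ for the Lebesgue measure of a set, and we put $0/0=0$. Procedures may use auxiliary randomness independent of $(H,X)$. Fix $\alpha\in(0,1)$ and an integer $\rho\ge0$, and let $Y_s=(X_t:t\in C,\ |t-s|>\rho)$.

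CONDITION 1. For every $s\in C$ and every Borel set $A\subset[0,1]$,
$$\mathbb P(H_s=0,\ X_s\in A\mid Y_s)=|A|\,\mathbb P(H_s=0\mid Y_s).$$

The conditional independence model satisfies this with $\rho=0$ for any $(H_s)$, random or fixed. More generally, it suffices that, given $H$, each null $X_s$ is uniform and independent of $Y_s$. We call a procedure *valid* if $\mathrm{FDR}\le\alpha$ under every law satisfying Condition 1.

To define the procedure, choose an integer $m\ge0$, a number $\varepsilon\in(0,1]$ and a partition of $[0,1]$ into intervals $I_1,\dots,I_L$, called bins. Let $b_0=\min_q|I_q|$. The *context* $Z_s$ is a fixed function of $(X_t:t\in C,\ \rho<|t-s|\le\rho+m)$ with values in a finite set $\mathcal Z$. There are $K=L\cdot\#\mathcal Z$ cells $(z,q)$, with counts
$$N(z,q)=\#\{s\in C:Z_s=z,\ X_s\in I_q\}.$$
Put

$$D=(4\rho+2m+1)^d,\qquad \lambda=\frac{2D}{\varepsilon},\qquad M=\lambda\log\frac{4nK\lambda}{\alpha b_0},\qquad \alpha_n=\alpha\Big(1-\frac1n\Big). \tag{2}$$

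*Step* 1. Let $\tilde N(z,q)=N(z,q)+\lambda\xi(z,q)$, where the $\xi(z,q)$ are independent with density $e^{-|x|}/2$.

*Step* 2. Estimate the total count of each cell from below, and its null count from above, by

$$r(z,q)=\big\lfloor(\tilde N(z,q)-M)_+\big\rfloor,\qquad v(z,q)=e^\varepsilon|I_q|\min_j\frac{(\tilde N(z,j)+M)_+}{|I_j|}. \tag{3}$$

A *region* $A$ assigns to each $z$ a union of bins $A(z)$. Let $r(A)$ and $v(A)$ be the sums of (3) over its cells. Only the empty region and regions with $r(A)\ge1$ are admitted.

*Step* 3. Find probabilities $p_A$ that

$$\text{maximize }\sum_Ap_A[r(A)-v(A)]\quad\text{subject to}\quad\sum_Ap_A\frac{v(A)}{r(A)}\le\alpha_n. \tag{4}$$

Draw $A$ from $(p_A)$ and reject at the sites where $X_s\in A(Z_s)$.

Call this procedure $\mathcal P$. Let $\mathcal P^\circ$ be the version in which $(p_A)$ must be concentrated on one region.

THEOREM 1. *Assume Condition 1. For every $n$ and every choice of the parameters, $\mathcal P$ and $\mathcal P^\circ$ have $\mathrm{FDR}\le\alpha$. The procedure $\mathcal P^\circ$ also satisfies $\mathbb EV\le\alpha\,\mathbb ER+\alpha/n$.*

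The next theorem compares these procedures with the best rule chosen after seeing the data. For regions $A$ and $B$ with all $|B(z)|>0$, let

$$R(A)=\sum_{s\in C}\mathbf 1_{X_s\in A(Z_s)},\qquad \hat V(A,B)=\sum_{s\in C}\frac{|A(Z_s)|}{|B(Z_s)|}\mathbf 1_{X_s\in B(Z_s)}. \tag{5}$$

The second sum is Storey's estimate of the number of false rejections, formed within each context.

THEOREM 2. *Assume Condition 1. Let $b\in(0,1]$ and $\kappa=3KM/b$. Let $G$ be the maximum of $R(A)-\kappa-e^\varepsilon[\hat V(A,B)+\kappa]$ over all $A,B$ such that $\min_z|B(z)|\ge b$ and*
$$e^\varepsilon[\hat V(A,B)+\kappa]\le\alpha_n[R(A)-\kappa],$$
*with $G=0$ if there are none. Then both procedures satisfy $\mathbb ES\ge\mathbb EG-2$.*

We now describe what an oracle can achieve. For a $[0,1]$-valued random variable $T$ with quantile function $q_T$, let

$$J_T(x)=\int_0^xq_T(u)\,du=\max_{0\le\tau\le1}\{\tau x-\mathbb E(\tau-T)_+\},\qquad 0\le x\le1. \tag{6}$$

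Define
$$\psi_T(\alpha)=\max\{x-J_T(x):J_T(x)\le\alpha x\},$$
$$\Psi_T(\alpha)=\sup\Big\{\sum_ip_i[x_i-J_T(x_i)]:\sum_ip_i\frac{J_T(x_i)}{x_i}\le\alpha\Big\},$$
where the supremum is over finite mixtures. When $T$ is the posterior null probability, $\psi_T$ is the power of the thresholding rule of [18]. The function $\Psi_T$ is its least concave majorant, and is continuous for $\alpha>0$. The need for such an envelope was observed for independent hypotheses in [15].

THEOREM 3. *Let $(H,X)$ be stationary on $\mathbb Z^d$ with $X$ ergodic, and let $T=\mathbb P(H_0=0\mid X)$. Consider any sequence of procedures, which may depend on the law of $(H,X)$.*

(i) *If $\limsup\mathrm{FDR}\le\alpha$, then $\limsup\mathbb ES/n\le\Psi_T(\alpha)$.*

(ii) *If $\mathbb EV\le\alpha\,\mathbb ER+o(n)$, then $\limsup\mathbb ES/n\le\psi_T(\alpha)$.*

The law of $X$ need not determine $T$, but it does determine a least favorable version. Let $P$ be a stationary law of $X$, let $Y=(X_t)_{|t|>\rho}$, and put

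$$\pi_*(Y)=\inf_I\frac{P(X_0\in I\mid Y)}{|I|}, \tag{7}$$

the infimum being over dyadic intervals. The measure $\mu_*(dx,dy)=\pi_*(y)\,dx\,P_Y(dy)$ is bounded above by the law of $(X_0,Y)$. Let $T_*\in[0,1]$ be its density with respect to that law, and write $\psi_*=\psi_{T_*}$ and $\Psi_*=\Psi_{T_*}$.

For asymptotic statements we use one *standard tuning*, which does not depend on the law. Take $m=\lfloor(\log\log n_*)^{1/d}\rfloor$ and $\varepsilon=1/\log n$. Cut $[0,1]$ at the multiples of $2^{-m}$ and at the points $2^{-j}$, $j\le\log_2n$. Let $Z_s$ list the bins of the $X_t$ with $\rho<|t-s|\le\rho+m$, using a blank for $t\notin C$. Then $L=O(\log n)$ and the list has $O(\log\log n)$ entries, so

$$KM=n^{o(1)}. \tag{8}$$

This tuning is chosen for the proofs. We make no claim about its efficiency at moderate $n$.

The *pattern of order $k$* at $s$ is the list of dyadic intervals of length $2^{-k}$ that contain the $X_t$, $|t-s|\le\rho+k$.

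CONDITION 2. There is a stationary law $P$ such that, for every $k$, the relative frequency in $C$ of each pattern of order $k$ converges in probability to its $P$-probability.

By the mean ergodic theorem, this holds for every stationary ergodic $X$. It also holds for many nonstationary arrays.

THEOREM 4. *Assume Conditions 1 and 2, and use the standard tuning. Then $\mathcal P$ satisfies*

$$\liminf\mathbb ES/n\ge\Psi_*(\alpha). \tag{9}$$

*If $\alpha\ne\operatorname{ess\,inf}T_*$, then $\mathcal P^\circ$ satisfies $\liminf\mathbb ES/n\ge\psi_*(\alpha)$.*

Our last theorem shows that (9) cannot be improved, and it answers the question of Section 1.

THEOREM 5. *Let $X$ be stationary and ergodic.*

(i) *There is a field $H^*$ such that $(H^*,X)$ is stationary and satisfies Condition 1 on every cube, and such that every sequence of valid procedures has $\limsup\mathbb ES/n\le\Psi_*(\alpha)$ under $(H^*,X)$.*

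(ii) *Let $\rho=0$, and let $(H,X)$ be stationary and satisfy Condition 1 on every cube. Put $T=\mathbb P(H_0=0\mid X)$. If $T=T_*$ almost surely, then $\mathcal P$ with the standard tuning has $\mathbb ES/n\to\Psi_T(\alpha)$ for every $\alpha$. Otherwise there is an interval of levels at which no sequence of valid procedures attains $\Psi_T(\alpha)$.*

(iii) *In the setting of* (ii), *$T=T_*$ almost surely whenever*

$$\inf_{|B|>0}\frac{\mathbb P(H_0=1,\ X_0\in B)}{|B|}=0. \tag{18}$$

Condition (18) involves only the marginal law of a nonnull $p$-value. It holds, for example, for one-sided normal tests with positive effects, however the effects depend on one another.

**3. Examples.** We take $\rho=0$ and the standard tuning throughout this section.

3.1. *Hidden random fields.* Consider the conditional independence model with $H$ stationary and ergodic. Then $X$ is ergodic. Let $g_*=\operatorname{ess\,inf}g$. If $g_*=0$, then (18) holds, and $\mathcal P$ matches the oracle that knows $g$ and the law of $H$. No Markov property or mixing rate is needed. In particular, the result covers every ergodic Gibbs state of the Ising model at every temperature.

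If $0<g_*<1$, switch each $H_s=1$ to $0$ independently with probability $g_*$, and replace $g$ by $(g-g_*)/(1-g_*)$. This leaves the law of $X$ unchanged, and the new model has posterior $T_*$. Hence the bound $\Psi_*(\alpha)$ applies even to procedures that are valid only for conditional independence models.

The gain from using neighbors can be qualitative. Take the planar Ising model with interaction $\beta=0.3$ and the density $g$ of [20], Section 3.2, which is continuous and decreasing with $g(0)=100$ and $g(1)=0$. There the critical level of the BH procedure is $2/101$, and the posterior based on $X_0$ alone is never below $1/101$. Let $\Gamma_s$ be the number of true null hypotheses among the four neighbors of $s$. Then
$$\mathbb P\big(H_s=0\mid X,(H_t)_{t\ne s}\big)=\big[1+g(X_s)e^{8\beta-4\beta\Gamma_s}\big]^{-1}.$$
Suppose that $g(X_s)>99.9$ at the origin and at its four neighbors. Each neighbor is then null with conditional probability below $0.1$, whatever the other labels are. Successive conditioning gives
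$$T\le\frac{e^{-2.4}}{99.9}\big[1+0.1(e^{1.2}-1)\big]^4<0.0021.$$
Thus for $0.0021\le\alpha<1/101$ the procedure $\mathcal P^\circ$ makes order $n$ true discoveries. At these levels, thresholding the marginal posterior makes none.

3.2. *Slowly varying proportions.* Let the $H_s$ be independent with $\mathbb P(H_s=1)=p(s_1/n_1,\dots,s_d/n_d)$, where $p$ is continuous with values in $(0,1)$. Let $g_*=0$. This is the type of model considered in [4].

By Chebyshev's inequality, Condition 2 holds with the following law $P$: draw $u$ uniformly from $[0,1]^d$, and then draw the $X_s$ independently with density $1-p(u)+p(u)g$. Under $P$ the value $p(u)$ is a function of $Y$, so
$$T_*=\frac{1-p(u)}{1-p(u)+p(u)g(X_0)}.$$
This is also the limiting empirical law of the true posteriors, which is all that the proof of Theorem 3 uses. So $\mathcal P$ matches the oracle that knows $p$ and $g$.

3.3. *Sparse clusters.* Let $X_s$ be one-sided $p$-values of independent normal variables with unit variance and means $H_s\sqrt{2\vartheta\log n}$. Suppose that there are $k=n^{1-\beta+o(1)}$ false null hypotheses, where $0<\beta<1$. Suppose also that they form an arbitrary union of translates of an unknown fixed set $\Lambda$ of $\ell$ sites. The BH procedure needs $\vartheta\ge\beta$ to find almost all of them [2]. We claim that $\mathcal P$ and $\mathcal P^\circ$ have $\mathbb ES/k\to1$ as soon as $\vartheta>\beta/\ell$.

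Choose $\vartheta'$ with $\beta/\ell<\vartheta'<\min(\vartheta,1)$, and a cut point $t\asymp n^{-\vartheta'}$. Let $A(Z_s)=[0,t]$ if some translate of $\Lambda$ through $s$ has all its other $p$-values at most $t$, and let $A(Z_s)$ be empty otherwise. Let $B=(1/2,1]$. A nonnull $p$-value is at most $t$ with probability tending to one, so $R(A)\ge k-o_{\mathbb P}(k)$. Separating the sites near a false null hypothesis from the rest gives
$$\mathbb E\hat V(A,B)=O(kt+nt^\ell)=o(k).$$
By (8), $\kappa=o(k)$. Theorem 2 now proves the claim.

**4. Proofs.** Let
$$\Xi=\sum_{z,q}\big(\lambda|\xi(z,q)|-M\big)_+,$$
and let $\mathcal E$ be the event $\{\Xi=0\}$. By (2),

$$\mathbb E\Xi=K\lambda e^{-M/\lambda}=\frac{\alpha b_0}{4n},\qquad (1+e^\varepsilon/b_0)\,\mathbb E\Xi\le\frac\alpha n,\qquad \mathbb P(\mathcal E^c)\le\frac1n. \tag{10}$$

For every region we have $r(A)\le R(A)+\Xi$. Ties in (3) and (4) are broken by a fixed measurable rule, and $j(z)$ denotes the minimizing index in (3). The selected region is a function of $\tilde N$ and an independent uniform variable $U$.

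LEMMA 1. *Assume Condition 1. Let $A$ be the selected region, and let $\theta\in[0,1]$ be a function of $(\tilde N,U)$. Then*
$$\mathbb E(\theta V)\le\mathbb E[\theta v(A)]+e^\varepsilon\,\mathbb E\Xi/b_0.$$

PROOF. Fix $s$. Let $N'$ be the table that counts only the sites $t$ with $|t-s|>2\rho+m$. Both $N'$ and $Z_s$ are functions of $Y_s$, and $\sum_{z,q}|N(z,q)-N'(z,q)|\le D$. Given $(H,X)$, the ratio of the densities of $N+\lambda\xi$ and $N'+\lambda\xi$ therefore lies between $e^{-\varepsilon/2}$ and $e^{\varepsilon/2}$.

Let $\theta'$, $A'$ and $j'$ be computed from $(N'+\lambda\xi,U)$ in the way that $\theta$, $A$ and $j$ are computed from $(\tilde N,U)$. They are functions of $(Y_s,\xi,U)$. Use the density bound, then Condition 1, and then the density bound again:
$$\begin{aligned}
\mathbb E\big[\theta(1-H_s)\mathbf 1_{X_s\in A(Z_s)}\big]
&\le e^{\varepsilon/2}\,\mathbb E\big[\theta'(1-H_s)\mathbf 1_{X_s\in A'(Z_s)}\big]\\
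&=e^{\varepsilon/2}\,\mathbb E\Big[\theta'(1-H_s)\frac{|A'(Z_s)|}{|I_{j'(Z_s)}|}\mathbf 1_{X_s\in I_{j'(Z_s)}}\Big]\\
&\le e^{\varepsilon}\,\mathbb E\Big[\theta\,\frac{|A(Z_s)|}{|I_{j(Z_s)}|}\mathbf 1_{X_s\in I_{j(Z_s)}}\Big].
\end{aligned}$$
Summing over $s$ gives
$$\mathbb E(\theta V)\le e^\varepsilon\,\mathbb E\Big[\theta\sum_z\frac{|A(z)|}{|I_{j(z)}|}N(z,j(z))\Big].$$
In every cell, $N\le(\tilde N+M)_++(\lambda|\xi|-M)_+$. So the sum over $z$ is at most $e^{-\varepsilon}v(A)+\Xi/b_0$. □

LEMMA 2. *Let $A$ and $B$ be regions with $\min_z|B(z)|\ge b$, and let $\kappa=3KM/b$. On $\mathcal E$,*
$$r(A)\ge R(A)-\kappa,\qquad v(A)\le e^\varepsilon[\hat V(A,B)+\kappa].$$

PROOF. On $\mathcal E$ we have $r(z,q)\ge N(z,q)-2M-1$. Since $M\ge1$, the first bound follows. A minimum of ratios is at most the ratio of the sums, so
$$\min_j\frac{(\tilde N(z,j)+M)_+}{|I_j|}\le\frac{\#\{s:Z_s=z,\ X_s\in B(z)\}+2ML}{|B(z)|}.$$
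Multiply by $e^\varepsilon|A(z)|$ and sum over $z$. □

For a stationary law $P$, let $Z^{(k)}$ be the part of the pattern of order $k$ at the origin that concerns the sites with $|t|>\rho$.

LEMMA 3. *Let $P(T_*=0)\le x\le1$ and $\eta>0$. For all large $k$ there are maps $A$ and $B$ of $Z^{(k)}$ such that $B(z)$ is a dyadic interval of length $2^{-k}$, $A(z)$ is a union of such intervals, and under $P$*
$$\big|P\big(X_0\in A(Z^{(k)})\big)-x\big|<\eta,\qquad \Big|\mathbb E\Big[\frac{|A(Z^{(k)})|}{|B(Z^{(k)})|}\mathbf 1_{X_0\in B(Z^{(k)})}\Big]-J_{T_*}(x)\Big|<\eta.$$

PROOF. Let $B(z)$ minimize $P(X_0\in I\mid Z^{(k)}=z)$ over dyadic intervals $I$ of length $2^{-k}$. Let $\pi_k(z)\le1$ be $2^k$ times the minimum. For any fixed dyadic $I$ and all large $k$,
$$\mathbb E(\pi_*\mid Z^{(k)})\le\pi_k(Z^{(k)})\le\frac{P(X_0\in I\mid Z^{(k)})}{|I|}.$$
The $\sigma$-fields $\sigma(Z^{(k)})$ increase to $\sigma(Y)$, and there are countably many $I$. By martingale convergence and (7), $\pi_k(Z^{(k)})\to\pi_*(Y)$ almost surely and in $L^1$.

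On $\{T_*>0\}$ the law of $(X_0,Y)$ is absolutely continuous with respect to $\mu_*$, so it has no atoms there. Hence there are a Borel set $F$ and a number $\tau$ such that $P(F)=x$ and $\{T_*<\tau\}\subset F\subset\{T_*\le\tau\}$. For this set, $\mu_*(F)=J_{T_*}(x)$.

Choose sets of the form $F_k=\{X_0\in A(Z^{(k)})\}$ with $P(F_k\triangle F)\to0$. Since $\mu_*\le P$, we also have $\mu_*(F_k)\to\mu_*(F)$. The expectation in the lemma equals $\mathbb E[|A(Z^{(k)})|\pi_k(Z^{(k)})]$, which differs from $\mu_*(F_k)$ by at most $\mathbb E|\pi_k-\pi_*|\to0$. □

4.1. *Proof of Theorem* 1. Put $\theta=1/r(A)$ if the selected region is nonempty, and $\theta=0$ otherwise. Since $V\le R$ and $r(A)\le R+\Xi$, with $r(A)\ge1$ for a nonempty region,
$$\frac V{R\vee1}\le\theta V+\Xi.$$
The constraint in (4) gives $\mathbb E[\theta v(A)]\le\alpha_n$. By Lemma 1 and (10), $\mathrm{FDR}\le\alpha_n+\alpha/n=\alpha$.

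For $\mathcal P^\circ$ we always have $v(A)\le\alpha_nr(A)\le\alpha R+\Xi$. Lemma 1 with $\theta=1$, together with (10), gives the second assertion.

4.2. *Proof of Theorem* 2. Let $W$ be the optimal value in (4) for the procedure in question. The empty region is feasible, so $W\ge0$. Lemma 1 with $\theta=1$, the bound $R\ge r(A)-\Xi$ and (10) give

$$\mathbb ES\ge\mathbb E[r(A)-v(A)]-\alpha/n\ge\mathbb EW-1. \tag{11}$$

Let $(A,B)$ satisfy the constraints that define $G$. On $\mathcal E$, Lemma 2 shows that $r(A)\ge R(A)-\kappa\ge\kappa\ge1$ and $v(A)\le\alpha_nr(A)$. So the point mass at $A$ is feasible in (4), and Lemma 2 gives $W\ge G$ on $\mathcal E$. Since $0\le G\le n$, it follows from (10) that $\mathbb EW\ge\mathbb EG-1$.

4.3. *Proof of Theorem* 3. Write $J=J_T$ and $T_s=\mathbb P(H_s=0\mid X)$. Let
$$e_n=\sup_{0\le\tau\le1}\Big|\frac1n\sum_{s\in C}(\tau-T_s)_+-\mathbb E(\tau-T)_+\Big|.$$
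The summands are 1-Lipschitz in $\tau$, so the mean ergodic theorem gives $\mathbb Ee_n\to0$.

Let $\mathcal R$ be the rejected set, and put $x_n=R/n$ and $w_n=n^{-1}\sum_{s\in\mathcal R}T_s$. Conditioning on $X$ and the auxiliary randomness, we obtain

$$\mathrm{FDR}=\mathbb E(w_n/x_n),\qquad \mathbb EV/n=\mathbb Ew_n,\qquad \mathbb ES/n=\mathbb E(x_n-w_n). \tag{12}$$

For every $\tau$ we have $w_n\ge\tau x_n-n^{-1}\sum_{s\in C}(\tau-T_s)_+$. By (6), therefore,

$$w_n\ge J(x_n)-e_n. \tag{13}$$

(i) Fix $\eta>0$ and let $x_n'=x_n\mathbf 1_{x_n\ge\eta}$. By (12) and (13),
$$\mathbb E\frac{J(x_n')}{x_n'}\le\mathrm{FDR}+\frac{\mathbb Ee_n}\eta,\qquad \frac{\mathbb ES}n\le\mathbb E[x_n'-J(x_n')]+\eta+\mathbb Ee_n.$$
The law of $x_n'$ is a finite mixture. Hence
$$\mathbb ES/n\le\Psi_T(\mathrm{FDR}+\mathbb Ee_n/\eta)+\eta+\mathbb Ee_n.$$
Let $n_*\to\infty$ and then $\eta\to0$.

(ii) Let $\bar x_n=\mathbb Ex_n$. By (13) and the convexity of $J$, we have $J(\bar x_n)\le\mathbb EV/n+o(1)$. Thus $J(\bar x_n)\le\alpha\bar x_n+o(1)$ and $\mathbb ES/n\le\bar x_n-J(\bar x_n)+o(1)$. Pass to subsequences along which $\bar x_n$ converges.

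4.4. *Proof of Theorem* 4. Write $J=J_{T_*}$ and fix $\eta>0$. By the continuity of $\Psi_*$, there are finitely many $x_i>0$ and $p_i\ge0$ with $\sum_ip_i\le1$ such that

$$\sum_ip_i\frac{J(x_i)}{x_i}<\alpha,\qquad \sum_ip_i[x_i-J(x_i)]>\Psi_*(\alpha)-\eta. \tag{14}$$

Raising $x_i$ to $P(T_*=0)$, if it is smaller, preserves both inequalities. Apply Lemma 3 to each $x_i$, with a common order $k$. This yields pairs $(A_i,B_i)$, for which we denote the probability and the expectation in that lemma by $x_i'$ and $y_i'$. If the approximation is close enough, then $x_i'>0$ and (14) holds with $(x_i',y_i')$ in place of $(x_i,J(x_i))$.

Once $m\ge k$, the $A_i$ and $B_i$ are regions for the standard tuning. At the $o(n)$ sites whose pattern of order $k$ leaves $C$, take $A_i$ empty and $B_i=[0,1]$. By Condition 2,
$$R(A_i)/n\to x_i',\qquad \hat V(A_i,B_i)/n\to y_i'$$
in probability. With $b=2^{-k}$ we have $\kappa=o(n)$ by (8). Also $\varepsilon\to0$ and $\alpha_n\to\alpha$.

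Give probability $p_i$ to $A_i$ and the remaining probability to the empty region. By Lemma 2 and (10), with probability tending to one this choice is feasible in (4) and has value at least $n[\Psi_*(\alpha)-\eta]$. Since $W\ge0$ always, (11) proves (9).

For $\mathcal P^\circ$, there is nothing to prove if $\alpha<\operatorname{ess\,inf}T_*$, because then $\psi_*(\alpha)=0$. Let $\alpha>\operatorname{ess\,inf}T_*$. The function $J(x)/x$ is continuous on $(0,1]$, and it is strictly increasing wherever it exceeds $\operatorname{ess\,inf}T_*$. So there is a single $x>0$ with $J(x)<\alpha x$ and $x-J(x)>\psi_*(\alpha)-\eta$. Repeat the argument with this one point.

4.5. *Proof of Theorem* 5. (i) Let $T_{*,s}$ be the shift of $T_*$ to site $s$. Put $H_s^*=\mathbf 1_{U_s>T_{*,s}}$, where the $U_s$ are independent uniform variables, independent of $X$. Then
$$\mathbb P(H_0^*=0,\ X_0\in A\mid Y)=|A|\pi_*(Y).$$
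Conditioning on fewer coordinates gives Condition 1 on every cube. Moreover $\mathbb P(H_0^*=0\mid X)=T_*$. A valid procedure has $\mathrm{FDR}\le\alpha$ under this law, so Theorem 3(i) applies.

(ii) Let $\pi=\mathbb P(H_0=0\mid Y)$. Condition 1 and martingale convergence give

$$\mathbb P(X_0\in B\mid Y)=\pi|B|+\mathbb P(H_0=1,\ X_0\in B\mid Y). \tag{15}$$

In particular, $T$ is the density of $\pi(y)\,dx\,P_Y(dy)$ with respect to $P$. By (7) and (15), $\pi\le\pi_*$, and hence $T\le T_*$. If $T=T_*$, the first assertion follows from Theorems 1, 3 and 4.

Suppose instead that $\mathbb P(T<T_*)>0$. Then
$$a_1:=\mathbb E(T\mid T<1)<a_2:=\mathbb E(T_*\mid T<1).$$
For $a_1<\alpha<a_2$ we have $\Psi_T(\alpha)=\mathbb E(1-T)$, as is seen by taking $x=\mathbb P(T<1)$. If a sequence of procedures attains this value, then $\mathbb E\sum_{s\in C\setminus\mathcal R}(1-T_s)=o(n)$. For every $\eta>0$ it follows that

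$$\mathbb E\,\#\{s\in C\setminus\mathcal R:T_s<1\}\le o(n)/\eta+n\,\mathbb P(1-\eta<T<1). \tag{16}$$

So the left side of (16) is $o(n)$. By the ergodic theorem, the average of $T_{*,s}$ over the rejected sites with $T_s<1$ tends to $a_2$ in probability. Every other rejected site has $T_{*,s}=1$, which can only raise the average. By (12), $\liminf\mathrm{FDR}\ge a_2>\alpha$ under $(H^*,X)$. The procedures are therefore not valid.

(iii) We have $\pi_*|B|\le\mathbb P(X_0\in B\mid Y)$ for every Borel set $B$. Together with (15), this gives

$$\mathbb E(T_*-T)=\mathbb E(\pi_*-\pi)\le\frac{\mathbb P(H_0=1,\ X_0\in B)}{|B|}. \tag{17}$$

Under (18) the right side can be made arbitrarily small. Since $T\le T_*$, we conclude that $T=T_*$ almost surely.
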